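\documentclass[reqno, 11pt, a4paper]{amsart}

\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[margin=3.1cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\rho}{\varrho}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZZp}{\mathbb{Z}_{\mathrm{prim}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
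\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Rational points on diagonal quadrics via dual conics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a sharpened form of the Browning--Verzobio bound for rational points of bounded height on diagonal quadratic surfaces, and we recover their estimate for fourfolds in $\PP^3\times\PP^2$. The key step is a gap principle, which bounds the number of points on a conic in terms of the height of its dual.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider the quadratic form
\[
Q(\x)=A_1x_1^2+A_2x_2^2+A_3x_3^2+A_4x_4^2,
\]
whose coefficients are nonzero integers with no common factor. We label the variables so that
\[
|A_1|\leq |A_2|\leq |A_3|\leq |A_4|,
\]
and we put
\[
\|Q\|=|A_4|,\qquad \Delta_Q=|A_1A_2A_3A_4|,\qquad T=\gcd_{1\leq i<j\leq 4}(A_iA_j).
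\]
Write $N^0(Q,B)$ for the number of zeros $\x\in\ZZp^4$ of $Q$ that have $|\x|\leq B$ and lie on no rational line in the surface $Q=0$. We are interested in bounds for $N^0(Q,B)$ that decrease as the coefficients increase.

For square-free $\Delta_Q$, Browning \cite{B} obtained the bound $O_\ve(B^{3/2+\ve}+B^{2+\ve}\Delta_Q^{-1/6})$. Browning and Heath-Brown \cite{BHB} sharpened this and allowed non-diagonal forms, provided that the square-full part of $\Delta_Q$ is small. Browning and Verzobio \cite[Theorem~1.3]{BV} have recently shown that
\begin{equation}\label{eq:BV}
N^0(Q,B)\ll_\ve B^{\ve}\left(B^{\frac43}
+\frac{B^{\frac53}T^{\frac12}\|Q\|}{\Delta_Q^{\frac13}}
+\frac{B^{2}T^{\frac12}\|Q\|^{\frac12}}{\Delta_Q^{\frac13}}\right)
\end{equation}
for every $Q$ as above. The purpose of this paper is to give a simple proof of \eqref{eq:BV}, in the following stronger form.

\begin{theorem}\label{t:quadric}
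For any $\ve>0$ we have
\[
N^0(Q,B)\ll_\ve B^{\ve}\left(B^{\frac43}
+\frac{B^{\frac53}T^{\frac12}}{|A_3|^{\frac12}}
+\frac{B^{2}T^{\frac12}}{|A_3A_4|^{\frac12}}\right).
\]
\end{theorem}

To compare the two bounds, note that $|A_1|^{1/6}\Delta_Q^{1/3}\leq |A_3|^{1/2}|A_4|$, whence
\[
\frac{1}{|A_3|^{\frac12}}\leq \frac{\|Q\|}{|A_1|^{\frac16}\Delta_Q^{\frac13}}
\qquad\text{and}\qquad
\frac{1}{|A_3A_4|^{\frac12}}\leq \frac{\|Q\|^{\frac12}}{|A_1|^{\frac16}\Delta_Q^{\frac13}}.
\]
Thus Theorem~\ref{t:quadric} implies \eqref{eq:BV}. It also implies the refinement \cite[Theorem~4.2]{BV}, which has the extra factors $|A_1|^{-1/6}$, and it shows that the second of the four terms in that refinement may be omitted.

\medskip

The bound \eqref{eq:BV} was designed for the fourfold $Z\subset\PP^3\times\PP^2$ with equation
\begin{equation}\label{eq:Z}
\ell_1(\y)x_1^2+\ell_2(\y)x_2^2+\ell_3(\y)x_3^2+\ell_4(\y)x_4^2=0,
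\end{equation}
where the $\ell_i\in\ZZ[y_1,y_2,y_3]$ are linear forms, every three of which are linearly independent. For $U\subset Z(\QQ)$, let $N(U,B)$ count the points of $U$ whose representatives $(\x,\y)\in\ZZp^4\times\ZZp^3$ satisfy $|\x|^2|\y|^2\leq B$. Theorem~\ref{t:quadric} leads quickly to the following result, which is \cite[Theorem~1.2]{BV}.

\begin{theorem}[Browning--Verzobio]\label{t:fourfold}
There is a thin set $W\subset Z(\QQ)$ such that, for any $\ve>0$,
\[
N(Z(\QQ)\setminus W,B)\ll_{\ve,Z}B^{\frac{18}{17}+\ve}.
\]
\end{theorem}

The bounds for fivefolds in \cite[Theorem~1.1]{BV} are independent of \eqref{eq:BV}, and we do not revisit them.

\medskip

Our main tool is an estimate for a smooth conic $\Gamma\subset\PP^3$ defined over $\QQ$. The complex planes $\bu\cdot\x=0$ that are tangent to $\Gamma$, or contain it, are the zeros of a quadratic form $G\in\ZZ[u_1,\dots,u_4]$. We call $G$ a \emph{dual form} of $\Gamma$. It is unique up to a scalar, so we may define
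\[
H^*(\Gamma)=\|G\|/D,
\]
where $\|G\|$ is the largest modulus of a coefficient of $G$, and $D$ is the greatest common divisor of the coefficients. Let $N(\Gamma,B)$ be the number of rational points of height at most $B$ on $\Gamma$.

\begin{theorem}\label{t:conic}
For any $\ve>0$ we have
\[
N(\Gamma,B)\ll_\ve B^\ve\left(1+\frac{B}{H^*(\Gamma)^{\frac12}}\right).
\]
\end{theorem}

Several related estimates are known. Heath-Brown \cite[Theorem~2]{HB97} bounds the number of zeros of a ternary quadratic form in terms of its determinant and its $2\times2$ minors, by covering the zeros with lattices. Browning and Heath-Brown \cite[Section~2]{BHB} add a covering by ellipsoids, and their combined estimate is the nearest precursor of Theorem~\ref{t:conic}. The determinant method of Walsh \cite{W} saves the fourth root of the height of the equation of the conic; see Huang and Liu \cite[Proposition~4.2]{HL} for a version in $\PP^3$.

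The ingredients in our proof of Theorem~\ref{t:conic} are classical. Parametrisation by binary quadratic forms is used to count points on conics by Sofos \cite{S} and Heath-Brown \cite{HB22}, among others. Sorting solutions according to the nearest root of a binary form at each place is a standard device in the study of Thue--Mahler equations, as in work of Lewis and Mahler \cite{LM}.

\subsection*{Outline of the paper}

Theorem~\ref{t:conic} is proved in Section~\ref{s:conic} and Theorem~\ref{t:quadric} in Section~\ref{s:quadric}. As in \cite{B,BHB,BV}, we cut the quadric with $O(B^{4/3})$ planes $\bc\cdot\x=0$. In \cite{BV} each section is treated with lattices and ellipsoids, after which Fourier analysis is used to count the $\bc$ for which the determinant of the section has a given size. We need none of these steps. The off-diagonal coefficients of the dual form of a section are monomials in $\bc$, so the sum over $\bc$ factors into sums in one variable.

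In Section~\ref{s:fourfold} we prove Theorem~\ref{t:fourfold}, following the strategy in \cite{BV} of playing the two projections of $Z$ against each other. No result from \cite{BV}, and no earlier estimate for conics or quadrics, is used in the proofs.

\subsection*{Notation}

We write $|\cdot|$ for the supremum norm and $\tau$ for the divisor function, and we use the bound $\tau(n)\ll_\ve n^\ve$ freely. We always assume that $B\geq2$. The letters $i,j,k,l$, when they occur together as indices, denote $1,2,3,4$ in some order.

\section{Uniform bounds for conics}\label{s:conic}

Let $v$ be a place of $\QQ$. Extend $|\cdot|_v$ to $\overline{\QQ}_v$, and then to vectors by taking the maximum over the coordinates. For nonzero $\z,\w\in\overline{\QQ}_v^2$, put
\[
\delta_v(\z,\w)=\frac{|\det(\z,\w)|_v}{|\z|_v|\w|_v}.
\]
Let $\kappa_\infty=2$, and let $\kappa_p=1$ for each prime $p$. The identity
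\[
\det(\z,\z')\w+\det(\z',\w)\z+\det(\w,\z)\z'=\mathbf{0}
\]
gives the triangle inequality
\begin{equation}\label{eq:triangle}
\delta_v(\z,\z')\leq\kappa_v\max\{\delta_v(\z,\w),\delta_v(\z',\w)\}.
\end{equation}
The next result is essentially the quadratic case of the Lewis--Mahler inequality.

\begin{lemma}\label{l:local}
Let $F$ be a rational binary quadratic form of discriminant $d\neq0$, and let $v$ be a place. The nonzero vectors in $\QQ^2$ can be split into two classes, so that
\[
\delta_v(\z,\z')\leq\frac{\kappa_v^2}{|d|_v^{\frac12}}
\max\left\{\frac{|F(\z)|_v}{|\z|_v^2},\frac{|F(\z')|_v}{|\z'|_v^2}\right\}
\]
whenever $\z$ and $\z'$ belong to the same class.
\end{lemma}

\begin{proof}
Write $F(\z)=\det(\z,\bal)\det(\z,\bbe)$ with $\bal,\bbe\in\overline{\QQ}_v^2$, so that $d=\det(\bal,\bbe)^2$. Applying \eqref{eq:triangle} to $\delta_v(\bal,\bbe)$, we find that
\[
\frac{|F(\z)|_v}{|d|_v^{\frac12}|\z|_v^2}
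=\frac{\delta_v(\z,\bal)\,\delta_v(\z,\bbe)}{\delta_v(\bal,\bbe)}
\geq\frac{1}{\kappa_v}\min\{\delta_v(\z,\bal),\delta_v(\z,\bbe)\}.
\]
Put $\z$ in the first class if the minimum is attained at $\bal$, and in the second class otherwise. The lemma follows from \eqref{eq:triangle}, with $\w=\bal$ or $\w=\bbe$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conic}]
We begin by parametrising $\Gamma$. We may assume that it has five points of height at most $B$, with primitive representatives $\p_1,\dots,\p_5$. No three of these are collinear. If the points in the plane of $\Gamma$ are written as $\xi_1\p_1+\xi_2\p_2+\xi_3\p_3$, then $\Gamma$ has an equation
\[
a_1\xi_2\xi_3+a_2\xi_1\xi_3+a_3\xi_1\xi_2=0,\qquad a_1a_2a_3\neq0.
\]
The points $\p_4,\p_5$ determine $(a_1:a_2:a_3)$ through two linear equations, so by Cramer's rule we may take the $a_i$ to be integers of size at most $B^{O(1)}$. Then
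\[
\f(s,t)=a_1t(s+t)\p_1+a_2s(s+t)\p_2-a_3st\,\p_3
\]
defines an isomorphism $\PP^1\to\Gamma$. The four coordinates of $\f$ span the space of binary quadratic forms. By Cramer's rule again, there is a positive integer $R\leq B^{O(1)}$ such that $Rs^2$ and $Rt^2$ are linear combinations of these coordinates, with integer coefficients of size at most $B^{O(1)}$.

For each point counted by $N(\Gamma,B)$, choose a parameter $\z=(s,t)\in\ZZp^2$ and write
\begin{equation}\label{eq:param}
\f(\z)=g\x,\qquad g\geq1,\quad \x\in\ZZp^4,\quad |\x|\leq B.
\end{equation}
Our choice of $R$ shows that $g\mid R$ and $|\z|\leq B^{O(1)}$.

A plane $\bu\cdot\x=0$ is tangent to $\Gamma$, or contains it, exactly when the binary form $\bu\cdot\f$ has discriminant zero. Hence $G(\bu)=\disc(\bu\cdot\f)$ is a dual form of $\Gamma$. Let $D$ be the greatest common divisor of its coefficients. The values of $G$ at the ten vectors $\be_i$ and $\be_i+\be_j$ ($i<j$) also have greatest common divisor $D$, and one of them has modulus at least $\|G\|/3$. For each place $v$, let $\bu_v$ be one of the ten vectors at which $|G|_v$ is largest, and put $F_v=\bu_v\cdot\f$. For $\z$ as in \eqref{eq:param} and any prime $p$, we then have
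\begin{align}
|\disc F_p|_p&=|D|_p, & |F_p(\z)|_p&\leq|g|_p,\label{eq:finite}\\
|\disc F_\infty|&\geq\|G\|/3, & |F_\infty(\z)|&\leq2gB.\label{eq:infinite}
\end{align}

We now sort the parameters $\z$ into groups. First we fix the value of $g$ and the power of two $S$ for which $S\leq|\z|<2S$. Then, for $v=\infty$ and for each prime $v\mid g$, we fix the class of $\z$ in Lemma~\ref{l:local}, applied to $F_v$. There are $O(\tau(R)^2\log B)=O_\ve(B^\ve)$ groups in all.

Let $\z,\z'$ be distinct members of one group, so that $\det(\z,\z')\neq0$. Since both vectors are primitive, Lemma~\ref{l:local} and \eqref{eq:finite} give $|\det(\z,\z')|_p\leq|g|_p|D|_p^{-1/2}$ for every $p\mid g$. Thus $g^2\mid D\det(\z,\z')^2$, and so $|\det(\z,\z')|\geq gD^{-1/2}$. On the other hand, Lemma~\ref{l:local} and \eqref{eq:infinite} give an upper bound for $\delta_\infty(\z,\z')$. Together these show that
\[
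\frac{g}{D^{\frac12}S^2}\ll\delta_\infty(\z,\z')\ll\frac{gB}{\|G\|^{\frac12}S^2}.
\]
Now $\delta_\infty(\z,\z')$ has the same order of magnitude as the angle between the real lines spanned by $\z$ and $\z'$. The lines coming from one group are therefore separated by angles $\gg gD^{-1/2}S^{-2}$, and they all lie in a sector of angle $O(gB\|G\|^{-1/2}S^{-2})$. Hence each group has $O(1+BD^{1/2}\|G\|^{-1/2})$ members, as required.
\end{proof}

\section{Uniform bounds for diagonal quadrics}\label{s:quadric}

For $\bc\in\ZZp^4$, let $\Gamma_\bc$ be the curve $Q(\x)=\bc\cdot\x=0$. We put $\rho_i=\gcd(A_i,c_i)$, so that $\rho_i=|A_i|$ when $c_i=0$.

\begin{lemma}\label{l:dual}
Suppose that $\Gamma_\bc$ is smooth. Then, for every ordering $i,j,k,l$ of the indices,
\[
H^*(\Gamma_\bc)\geq\frac{|A_kA_lc_ic_j|}{3T\rho_1\rho_2\rho_3\rho_4}.
\]
If at least two coordinates of $\bc$ vanish, then $H^*(\Gamma_\bc)\geq|\bc|^2$.
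\end{lemma}

\begin{proof}
We claim that a dual form of $\Gamma_\bc$ is given by
\[
G(\bu)=\sum_{i<j}A_kA_l(c_iu_j-c_ju_i)^2.
\]
Certainly $G(\bc)=0$. If $\bu$ is not proportional to $\bc$, let $\x,\y$ span the line in which the two planes meet. Its Pl\"ucker coordinates satisfy $x_ky_l-x_ly_k=\pm\mu(c_iu_j-c_ju_i)$ for some $\mu\neq0$. By Lagrange's identity, the binary form $Q(s\x+t\y)$ has discriminant
\[
-4\sum_{k<l}A_kA_l(x_ky_l-x_ly_k)^2=-4\mu^2G(\bu).
\]
So the line is tangent to $\Gamma_\bc$ if and only if $G(\bu)=0$, which proves the claim.

Let $G_{ij}$ be the coefficient of $u_iu_j$ in $G$, and let $D$ be the greatest common divisor of all the coefficients. Put $P=A_1A_2A_3A_4$ and $w_i=Pc_i/A_i$. For $i\neq j$ we have $G_{ij}=-2A_kA_lc_ic_j$, and moreover
\[
A_jG_{ij}=-2w_ic_j,\qquad A_iG_{ii}=\w\cdot\bc-w_ic_i.
\]
Summing the last identity over $i$ shows that $D\mid3\,\w\cdot\bc$. It follows that $D\mid6w_ic_j$ for all $i$ and $j$, equal or not. As $\bc$ is primitive, we deduce first that $D\mid6w_i$ for all $i$, and then that $D\mid6P$. Thus $D$ divides the product of $6A_kA_l$ with each of
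\[
c_ic_j,\qquad A_jc_i,\qquad A_ic_j,\qquad A_iA_j,
\]
whence $D\mid6A_kA_l\rho_i\rho_j$. This holds for every pair $k,l$, and so $D\mid6T\rho_1\rho_2\rho_3\rho_4$. Since $\|G\|\geq|G_{ij}|$, the first bound follows.

If $c_k=c_l=0$, then $G_{ii}=A_kA_lc_j^2$ and $G_{jj}=A_kA_lc_i^2$, with $\gcd(c_i,c_j)=1$. Hence $D\mid A_kA_l$ and $\|G\|\geq|A_kA_l||\bc|^2$, which gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:quadric}]
Let $C=\lceil(4B)^{1/3}\rceil$. Every $\x\in\ZZ^4$ with $|\x|\leq B$ satisfies $\bc\cdot\x=0$ for some $\bc\in\ZZp^4$ with $|\bc|\leq C$. This is Siegel's lemma: the $(C+1)^4$ integer vectors in $[0,C]^4$ have at most $4BC+1$ different scalar products with $\x$.

A singular section $\Gamma_\bc$ is a pair of lines. Either they are rational, or they are conjugate and contain only one rational point between them. So the singular sections contribute $O(C^4)$, and
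\begin{equation}\label{eq:slice}
N^0(Q,B)\ll B^{\frac43}+\sum_{\bc}N(\Gamma_\bc,B).
\end{equation}
Here and below, $\bc$ runs over primitive vectors with $|\bc|\leq C$ for which $\Gamma_\bc$ is smooth.

Next we dispose of very large coefficients, by an argument of Heath-Brown \cite[Theorem~4]{HB02}. Consider the span of the vectors $(x_1^2,\dots,x_4^2)$, for $\x$ counted by $N^0(Q,B)$. If it has dimension at most $2$, then these $\x$ are zeros of a quadratic form $Q'$ that is not proportional to $Q$. By B\'ezout's theorem, the quartic curve $Q=Q'=0$ contains at most two of the smooth sections, and meets each of the others in at most four points. Applying Theorem~\ref{t:conic} to the two exceptional sections, we obtain $N^0(Q,B)\ll B^{4/3}$.

We may therefore assume that the span has dimension $3$. The primitive vector $(A_1,\dots,A_4)$ is orthogonal to it, so Cramer's rule gives $\|Q\|\leq6B^6$. Consequently, for $\theta\in\{0,\frac12\}$ and each index $i$, we have
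\begin{equation}\label{eq:gcd}
\sum_{0<|c|\leq C}\frac{\gcd(A_i,c)^{\frac12}}{|c|^\theta}
\ll\sum_{d\mid A_i}d^{\frac12-\theta}\sum_{1\leq m\leq C/d}m^{-\theta}
\ll\tau(|A_i|)C^{1-\theta}\ll_\ve B^\ve C^{1-\theta}.
\end{equation}

By \eqref{eq:slice} and Theorem~\ref{t:conic},
\begin{equation}\label{eq:final}
N^0(Q,B)\ll_\ve B^\ve\left(B^{\frac43}+B\,\Sigma\right),
\qquad\text{where}\quad
\Sigma=\sum_{\bc}H^*(\Gamma_\bc)^{-\frac12}.
\end{equation}
We estimate $\Sigma$ using Lemma~\ref{l:dual} and \eqref{eq:gcd}.

If no coordinate of $\bc$ vanishes, we take $\{k,l\}=\{3,4\}$. These vectors contribute
\[
\ll\frac{T^{\frac12}}{|A_3A_4|^{\frac12}}
\sum_{0<|c_1|,\dots,|c_4|\leq C}\frac{(\rho_1\rho_2\rho_3\rho_4)^{\frac12}}{|c_1c_2|^{\frac12}}
\ll_\ve\frac{B^\ve C^3T^{\frac12}}{|A_3A_4|^{\frac12}}.
\]
If $c_l$ is the only vanishing coordinate, then $\rho_l=|A_l|$, and we choose $k\in\{3,4\}$ different from $l$. These vectors contribute
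\[
\ll\frac{T^{\frac12}}{|A_k|^{\frac12}}
\sum_{0<|c_i|,|c_j|,|c_k|\leq C}\frac{(\rho_i\rho_j\rho_k)^{\frac12}}{|c_ic_j|^{\frac12}}
\ll_\ve\frac{B^\ve C^2T^{\frac12}}{|A_3|^{\frac12}}.
\]
The remaining vectors have at most two nonzero coordinates, and they contribute at most $\sum|\bc|^{-1}\ll C$. Since $C\ll B^{1/3}$, the theorem follows on inserting these three bounds into \eqref{eq:final}.
\end{proof}

\section{Application to the fourfold}\label{s:fourfold}

Implied constants in this section may depend on $\ve$ and on the forms $\ell_i$. Fix an integer relation $\lambda_1\ell_1+\dots+\lambda_4\ell_4=0$ with coefficients not all zero. No $\lambda_i$ vanishes, since every three of the forms are independent. Eliminating $\ell_4$, we may rewrite \eqref{eq:Z} as
\begin{equation}\label{eq:lines}
r_1\ell_1(\y)+r_2\ell_2(\y)+r_3\ell_3(\y)=0,
\qquad\text{where}\quad r_i=\lambda_4x_i^2-\lambda_ix_4^2.
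\end{equation}
Let $W$ be the set of points in $Z(\QQ)$ at which $\br=(r_1,r_2,r_3)$ vanishes, or at which $\ell_1(\y)\cdots\ell_4(\y)$ is a square, possibly zero. This product is not a square in the function field of $Z$, because the generic fibre of $Z\to\PP^2$ is geometrically integral. Hence $W$ is thin. It is contained in the set removed in \cite{BV}.

For $X\geq2$ and $Y\geq1$, let $M(X,Y)$ count the points of $Z(\QQ)\setminus W$ whose primitive representatives satisfy $|\x|\leq X$ and $Y\leq|\y|<2Y$.

\begin{lemma}\label{l:quadrics}
We have $M(X,Y)\ll X^\ve(X^{\frac43}Y^3+X^2Y^2)$.
\end{lemma}

\begin{proof}
Fix $\y$. If $L$ is the coefficient matrix of $\ell_i,\ell_j,\ell_k$, then $\det L\neq0$ and
\[
(\det L)\,\y=\adj(L)\bigl(\ell_i(\y),\ell_j(\y),\ell_k(\y)\bigr)^t.
\]
So any three of the values $\ell_i(\y)$ have greatest common divisor $O(1)$, and one of the three has modulus $\gg Y$. After removing the common factor and relabelling, \eqref{eq:Z} becomes $Q(\x)=0$, with $|A_4|\geq|A_3|\gg Y$ and
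\[
T=\prod_{i<j<k}\gcd(A_i,A_j,A_k)\ll1.
\]
This quadric has no rational lines, since $A_1A_2A_3A_4$ is not a square. By Theorem~\ref{t:quadric}, the number of $\x$ is
\[
\ll X^\ve\bigl(X^{\frac43}+X^{\frac53}Y^{-\frac12}+X^2Y^{-1}\bigr).
\]
The middle term is the geometric mean of the other two, and there are $O(Y^3)$ choices of $\y$.
\end{proof}

\begin{lemma}\label{l:lines}
We have $M(X,Y)\ll X^4+X^{2+\ve}Y^2$.
\end{lemma}

\begin{proof}
Fix $\x$ with $\br\neq\mathbf{0}$, and put $d=\gcd(r_1,r_2,r_3)$. By \eqref{eq:lines}, distinct points $[\y]$ give non-proportional integer vectors $(\ell_1(\y),\ell_2(\y),\ell_3(\y))$ of length $O(Y)$ in the plane orthogonal to $\br$. The cross product of two of them is a nonzero integer multiple of $\br/d$, so the angle between them is $\gg|\br|/(dY^2)$. Hence there are $O(1+dY^2/|\br|)$ points $[\y]$, and it suffices to prove that
\begin{equation}\label{eq:sum}
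\sum_{\substack{|\x|\leq X\\ \br\neq\mathbf{0}}}\frac{d}{|\br|}\ll X^{2+\ve}.
\end{equation}

By symmetry we may assume that $|\br|=|r_1|$. Fix $x_1$, $x_4$ and the divisor $d$ of $r_1$, which can be done in $O(X^{2+\ve})$ ways, and put $K=|r_1|/d\geq1$. We must have $d\mid r_2$ and $|r_2|\leq dK$. If $u_0$ is one value of $x_2$ with these properties, then any such value $u$ satisfies
\[
\lambda_4(u-u_0)(u+u_0)=dm
\]
for an integer $m$ with $|m|\leq2K$. Thus $\lambda_4(u-u_0)=d_1m_1$ and $u+u_0=d_2m_2$, for positive integers with $d_1d_2=d$ and integers with $m_1m_2=m$. One of $|m_1|,|m_2|$ is at most $\sqrt{2K}$, and either of the two equations determines $u$. So there are $O(\tau(d)K^{1/2})$ choices for $x_2$, and likewise for $x_3$. Each pair has weight $d/|\br|=K^{-1}$, giving a total of $O(\tau(d)^2)$. Since $d\ll X^2$, this proves \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fourfold}]
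After a dyadic subdivision, it is enough to bound $M(X,Y)$ for $O((\log B)^2)$ pairs with $XY\leq2B^{1/2}$. Lemmas~\ref{l:quadrics} and~\ref{l:lines} give
\[
M(X,Y)\ll B^\ve\left(B+\min\{X^4,X^{\frac43}Y^3\}\right).
\]
The minimum is at most
\[
(X^4)^{\frac5{17}}(X^{\frac43}Y^3)^{\frac{12}{17}}=(XY)^{\frac{36}{17}}\ll B^{\frac{18}{17}}.\qedhere
\]
\end{proof}

\end{document}
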